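\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\F{\mathcal F}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\N{\mathcal N}
\newcommand\Z{\mathbb Z}
\newcommand\wh{\widehat}
\DeclareMathOperator\IA{IA}
\DeclareMathOperator\Ell{Ell}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Stab{Stab}

\title{Relatively irreducible semigroups\\ of endomorphisms of $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that a finitely generated subgroup of $\IA_n(\Z/3)$ which is irreducible relative to a multi-edge extension has a relatively fully irreducible element. We extend this from groups of automorphisms to semigroups of endomorphisms. A semigroup of relatively nonsingular endomorphisms of $F_n$, finitely generated or not, either preserves a finite family of proper relative free factors or has a relatively fully irreducible element.

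More is true in the presence of a genuinely noninvertible element. In the absolute case, if one element is not surjective and no proper nonempty free factor system is invariant, then for any generating set some product of at most $(3n)^{4n}$ generators sends every nontrivial element of $F_n$ outside every proper free factor.
\end{abstract}

\subsection*{Statements of results}

Theorem~C of Handel and Mosher \cite{HM} finds a relatively fully irreducible element in any finitely generated subgroup of $\IA_n(\Z/3)$ that is irreducible relative to a multi-edge extension $\F\sqsubset\F'$. Their Section~2.1 reduces it to the case $\F'=\{[F_n]\}$. Finite generation was removed by Horbez \cite{H16} when $\F=\emptyset$, and in general by Guirardel and Horbez \cite{GH22}, who also treat free products. These results concern groups of automorphisms. Here we remove invertibility.

Fix $n\ge2$ and a possibly empty free factor system $\F\ne\{[F_n]\}$. An element or subgroup is \emph{peripheral} if it is trivial or carried by $\F$. A \emph{factor} is a nonperipheral subgroup $A\ne F_n$ such that $[A]$ belongs to a free factor system $\B\sqsupset\F$. A nonperipheral element or subgroup \emph{fills} if it lies in no factor. An endomorphism $u$ of $F_n$ is \emph{nonsingular} rel~$\F$ if
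\begin{itemize}
\item $u$ is injective, and $u(g)$ is peripheral exactly when $g$ is;
\item $u(F_n)$ fills.
\end{itemize}
These endomorphisms form a monoid, so the condition can be checked on generators. The monoid contains all automorphisms preserving $\F$.

We call $u$ \emph{fully irreducible} rel~$\F$ if no positive power of $u$ maps a factor into a conjugate of itself. An \emph{invariant family} for a semigroup $S$ is a finite nonempty set of factors such that each element of $S$ maps each member into a conjugate of a member. Semigroups are assumed nonempty.

\begin{thm}\label{T1}
Suppose that $\F\sqsubset\{[F_n]\}$ is a multi-edge extension, and let $S$ be any semigroup of endomorphisms of $F_n$ that are nonsingular rel~$\F$. Then $S$ has an element that is fully irreducible rel~$\F$ if and only if $S$ has no invariant family.
\end{thm}

To recover Theorem~C, let $S$ be the group of automorphisms representing the given subgroup. The members of largest rank in an invariant family would be periodic up to conjugacy, hence invariant by \cite[Theorem~B]{HM20}, contrary to irreducibility.

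When $\F=\emptyset$, every fully irreducible endomorphism is nonsingular. Theorem~\ref{T1} therefore gives a criterion with no hypothesis at all: \emph{a semigroup of endomorphisms of $F_n$ has a fully irreducible element if and only if its nonsingular elements form a nonempty semigroup with no invariant family.} Section~\ref{SecExamples} shows that neither injectivity nor filling can be omitted from Theorem~\ref{T1}.

A nonsingular $u$ is a \emph{relative equivalence} if there is a decomposition $F_n=A_1*\dots*A_k*B$, with $\F=\{[A_1],\dots,[A_k]\}$, such that
\[
u(F_n)=A_1'*\dots*A_k'*B,\qquad 1\ne A_i'\le A_i .
\]
For $\F=\emptyset$ these are just the automorphisms. One element of any other kind makes the conclusion stronger and uniform, and makes the multi-edge hypothesis unnecessary.

\begin{thm}\label{T2}
Let $S$ be a semigroup of endomorphisms that are nonsingular rel~$\F$, not all of them relative equivalences. Suppose that $S$ has no invariant family. Then for every generating set of $S$ there is a product $v$ of at most $(3n)^{4n}$ generators such that $v(g)$ fills for every nonperipheral $g\in F_n$. Every product of elements of $S$ in which $v$ occurs is fully irreducible rel~$\F$.
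\end{thm}

Theorem~C needs a congruence condition to pass from irreducibility to full irreducibility, as an automorphism of $F_2$ of order three shows. In the absolute case, one nonsurjective element does the same job.

\begin{thm}\label{T3}
Let $\F=\emptyset$, and let $S$ be a semigroup of nonsingular endomorphisms, not all surjective. If no proper nonempty free factor system is mapped into itself by all of $S$, then $S$ has no invariant family. So the conclusions of Theorem~\ref{T2} hold.
\end{thm}

For a single irreducible nonsurjective endomorphism, Reynolds \cite{Rey} found a representative that is an immersion, and Mutanguha \cite{Mut} proved full irreducibility. Theorem~\ref{T3} extends the latter result to semigroups, whose generators need not be immersions and may include automorphisms. It is also a free group analogue of the theorem of Protasov and Voynov \cite{PV} on positive products of nonnegative matrices without zero rows or columns. For matrices there is a cubic length bound \cite{BJO}. We do not know whether the bound in Theorem~\ref{T2} can be made polynomial, and we prove no length bound for semigroups of relative equivalences.

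\subsection*{Outline and contents}

\textbf{Section~\ref{SecSplittings}. Pulling back splittings.} Ping-pong with conjugates is not available in a semigroup. We use instead the action by pullback on free splittings, together with a chain condition. The chain condition gives an escape lemma modeled on that of Eskin, Mozes and Oh \cite{EMO}.

\smallskip
\textbf{Section~\ref{SecDegree}. Driving up the degree, driving down the nonfilling classes.} The degree of an endomorphism is the least number of edge orbits in the pullback of a one-edge splitting. Starting from an element that is not a relative equivalence, we construct a short word of large degree. The main point, Proposition~\ref{PropFill}, is that a word of large degree makes every class fill, apart from the classes carried by at most $3n-3$ proper free factor systems. Its proof is related to Stallings' treatment \cite{Sta} of Whitehead's cut vertex lemma. The escape lemma then removes the exceptional classes. This section is elementary and does not use Theorem~C.

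\smallskip
\textbf{Section~\ref{SecEquiv}. Relative equivalences.} We extend these to automorphisms of a larger free product, and show that this creates no invariant family. We then adapt the stationary measure argument of \cite{H16,GH22} to positive words. The larger group need not be finitely generated, so the case of a fixed boundary point is brought back to $F_n$, where a chain condition on fixed subgroups applies.

\tableofcontents

\section{Splittings and their pullbacks}\label{SecSplittings}

Write $G=F_n$ and $d=3n-3$. Until Section~\ref{SecExamples}, $S$ is a semigroup of nonsingular endomorphisms, and $uv$ means $u\circ v$.

\subsection{Flats}

A \emph{splitting} is a minimal simplicial $G$-tree $T$, with no inversions or global fixed point, in which edge stabilizers are trivial and peripheral subgroups are elliptic. Vertices of valence two are allowed, and $\vol(T)$ is the number of edge orbits. A splitting is \emph{Grushko} if all elliptic elements are peripheral. The vertices of valence at least three cut $T$ into \emph{natural edges}, of which there are at most $d$ orbits. The minimal subtree of a nontrivial subgroup $K$ is denoted $T_K$.

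Let $\N$ be the set of nonperipheral conjugacy classes. A \emph{flat} is the set of classes in $\N$ carried by some free factor system $\B\sqsupset\F$. It is \emph{proper} if it is not $\N$. For a factor $A$, the classes in $\N$ that meet $A$ form a proper flat $|A|$. We use the following standard facts (see \cite[Section~2.6]{BFH}).
\begin{itemize}
\item The proper flats are the sets $\Ell(T)$ of classes in $\N$ that are elliptic in a splitting $T$. A class fills exactly when it lies in no proper flat, and such classes exist.
\item Intersections of flats are flats. A chain of flats has at most $2n-1$ strict inclusions, since $\sum_{[A]\in\B}(2\rank A-1)$ is strictly increasing in $\B$.
\item Each factor $A$ contains a nonperipheral element $g_A$ such that every free factor containing $g_A$ contains $A$.
\end{itemize}

For nonsingular $u$, let $Tu$ be the tree $T_{u(G)}$ with $G$ acting through $u$. It is a splitting, it is Grushko if $T$ is, and
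\[
T(uv)=(Tu)v,\qquad \Ell(Tu)=u^{-1}\Ell(T).
\]
Hence nonsingular endomorphisms form a monoid, preimages of proper flats are proper flats, and images of filling classes fill.

\begin{lemma}\label{LemDictionary}
Factors $A_1,\dots,A_m$ form an invariant family if and only if $S$ maps $|A_1|\cup\dots\cup|A_m|$ into itself.
\end{lemma}

\begin{proof}
One implication is clear. Conversely, suppose that $u(g_{A_i})$ lies in a conjugate $A$ of $A_j$. By Kurosh's theorem $u^{-1}(A)$ is a free factor, so it contains $A_i$.
\end{proof}

Thus $S$ has an invariant family exactly when some nonempty finite union of proper flats is invariant. We call $S$ \emph{irreducible} if no nonempty proper flat is invariant. For $\F=\emptyset$ this is the hypothesis of Theorem~\ref{T3}.

\subsection{Escaping from a union of flats}

Put $\Lambda(m)=1+m+\dots+m^{2n-2}$. Word length refers to a fixed generating set of $S$, possibly infinite.

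\begin{lemma}\label{LemChain}
Let $Z_1,Z_2,\dots$ be finite unions of flats with
\[
\N\supsetneq Z_1\supsetneq Z_1\cap Z_2\supsetneq\cdots .
\]
Then the sequence is finite. If each $Z_i$ is a union of at most $m$ flats, it has at most $\Lambda(m)$ terms.
\end{lemma}

\begin{proof}
The \emph{height} of a flat is the length of a longest chain from it down to $\emptyset$. Keep a finite list of flats whose union is the current intersection, starting with the single entry $\N$. At step $i$, replace each entry not contained in $Z_i$ by its intersections with the flats of $Z_i$. At least one entry is replaced, and its replacements have smaller height. So the process stops, by K\"onig's lemma.

For the bound, give an entry of height $h$ the weight $w(h)$, where $w(0)=0$ and $w(h)=1+m\,w(h-1)$. The total weight is initially at most $\Lambda(m)$ and drops at every step.
\end{proof}

\begin{lemma}[Escape]\label{LemEscape}
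Let $Z$ be a union of at most $m$ proper flats. Assume that $S$ has no invariant family, or that $m=1$ and $S$ is irreducible. For each $c\in\N$ there is a possibly empty word $t$ of length less than $\Lambda(m)$ with $t(c)\notin Z$.
\end{lemma}

\begin{proof}
Let $Y_j=\bigcap_{|t|\le j}t^{-1}Z$. Suppose that $Y_0\supsetneq\dots\supsetneq Y_j$. Take $t_0=1$, and words $t_i$ of length $i$ with $Y_{i-1}\not\subset t_i^{-1}Z$. Lemma~\ref{LemChain}, applied to the sets $t_i^{-1}Z$, gives $j+1\le\Lambda(m)$.

So $Y_j=Y_{j+1}$ for some $j<\Lambda(m)$, and this set is invariant. By Lemma~\ref{LemChain} it is the intersection of finitely many sets $t^{-1}Z$. It is therefore a finite union of proper flats, and a single one if $m=1$. By hypothesis it is empty.
\end{proof}

\begin{lemma}\label{LemDriveUp}
Let $S$ be irreducible, and let $P$ assign a flat to each element of $S$ so that
\begin{equation}\label{EqMonotone}
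P(uv)\supset P(u)\cup u(P(v)).
\end{equation}
If $P(s)\ne\emptyset$ for a generator $s$, then $P(u)=\N$ for some $u$ of length at most $4n^2$.
\end{lemma}

\begin{proof}
Fix $c\in P(s)$ and start with $u=s$. While $P(u)$ is proper, Lemma~\ref{LemEscape} gives a word $t$ of length at most $2n-2$ with $t(c)\notin u^{-1}P(u)$. Then $P(uts)$ contains $P(u)$ and $ut(c)$, so it is strictly larger. Replace $u$ by $uts$. This can be done at most $2n-2$ times.
\end{proof}

\subsection{Enlargements}

The terms peripheral, factor and splitting make sense for any countable free product $K=A_1*\dots*A_k*B$, with nontrivial peripheral groups $A_i$ and $B$ free of finite rank. An \emph{enlargement} of $K$ is a group $L=A_1'*\dots*A_k'*B$ with peripheral groups $A_i'\ge A_i$.

Equivalently, $L$ is obtained from $K$ by amalgamating each $A_i'$ along $A_i$. This description does not involve $B$, and it is unaffected by conjugating a pair $(A_i,A_i')$ by an element of $K$. So any decomposition of $K$ that realizes its peripheral structure may be used. The following properties result.
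\begin{enumerate}
\item[(E1)] Each splitting $T$ of $K$ lies in a splitting $T^L$ of $L$ with the same quotient graph, obtained by enlarging the vertex groups. It is Grushko if $T$ is. For $g\in L$, the subtrees $T$ and $gT$ share an edge only if $g\in K$.
\item[(E2)] Compositions and increasing unions of enlargements are enlargements. If $L'$ and $L''$ enlarge $K$, then $L'*_KL''$ enlarges both, with peripheral groups $A_i'*_{A_i}A_i''$.
\item[(E3)] An element of $K$ is peripheral in $K$ exactly when it is peripheral in $L$. The group $K$ fixes no point in a splitting of $L$, since $A_i$ and $A_i'$ have the same unique fixed point.
\end{enumerate}
A nonsingular $u$ is a relative equivalence exactly when $G$ enlarges $u(G)$. By (E2), products of relative equivalences are relative equivalences.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{SecDegree}

\subsection{Driving up the degree}

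The \emph{degree} of a nonsingular endomorphism $u$ is
\[
\delta(u)=\min\{\vol(Tu): T\text{ is a splitting with }\vol(T)=1\}\ge1 .
\]
For any splitting $T$, each edge of $T/G$ has at least $\delta(u)$ preimages in $Tu/G$, as one sees by collapsing the other edges. Hence
\[
\vol(Tu)\ge\delta(u)\vol(T),\qquad \delta(uv)\ge\delta(u)\delta(v).
\]
Let $\D(u)$ be the set of splittings with $\vol(Tu)=\vol(T)$, and define the flat
\[
\Delta(u)=\bigcap_{T\in\D(u)}\Ell(T),
\]
the empty intersection being $\N$. Thus $\Delta(u)=\N$ exactly when $\delta(u)\ge2$. If $T\in\D(uv)$ then $T\in\D(u)$ and $Tu\in\D(v)$. So $\Delta$ satisfies \eqref{EqMonotone}.

\begin{lemma}\label{LemDefect}
If $\Delta(u)=\emptyset$ then $u$ is a relative equivalence.
\end{lemma}

\begin{proof}
Put $K=u(G)$. A splitting $T$ lies in $\D(u)$ exactly when $T_K/K\to T/G$ is bijective on edges. Equivalently, $T_K$ and $gT_K$ share no edge when $g\notin K$.

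Given $T,T'\in\D(u)$, we construct a member of $\D(u)$ whose elliptic flat is $\Ell(T)\cap\Ell(T')$. Choose equivariantly a vertex $p_e\in T'$ for each edge $e$ of $T$, with $p_e\in T'_K$ whenever $e\subset T_K$. This is possible because $G$ acts freely on edges and $T\in\D(u)$. Take a copy $\{x\}\times T'$ for each vertex $x\in T$. For each edge $e=[x,y]$ of $T$, join $(x,p_e)$ to $(y,p_e)$ by an edge.

The result is a tree $T''$ on which $G$ acts diagonally, with trivial edge stabilizers. A subgroup is elliptic in $T''$ exactly when it is elliptic in both $T$ and $T'$. The trees $\{x\}\times T'_K$ with $x\in T_K$, together with the edges coming from $T_K$, form a $K$-invariant subtree. This subtree shares no edge with its translate by any $g\notin K$. So the minimal subtree of $T''$ is as required.

By the chain condition, $\Delta(u)=\emptyset$ now gives a Grushko splitting $T\in\D(u)$. The splitting $Tu$ is Grushko too. So the two quotient graphs have the same first Betti number, and the same number of vertices with nontrivial group. The map between them is bijective on edges and surjective on vertices, so it is an isomorphism by Euler characteristic. Lifting a maximal subtree of $T_K/K$ to $T_K$ gives the required decompositions of $K$ and $G$.
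\end{proof}

\begin{proposition}\label{PropDegree}
If $S$ is irreducible and does not consist of relative equivalences, then some word of length at most $4n^2$ has degree at least two.
\end{proposition}

\begin{proof}
Some generator $s$ is not a relative equivalence, so $\Delta(s)\ne\emptyset$. Apply Lemma~\ref{LemDriveUp} to $\Delta$.
\end{proof}

\subsection{Large degree forces filling}

\begin{proposition}\label{PropFill}
If $\delta(u)>4d$, there is a union $Z$ of at most $d$ proper flats such that $u(c)$ fills for every $c\in\N\setminus Z$.
\end{proposition}

\begin{proof}
Put $K=u(G)$, and choose a Grushko splitting $R$ that minimizes $\vol(Ru)$. For each orbit of natural edges of $Ru$, collapse all the others. Let $Z$ be the union of the elliptic flats of these splittings. If $c\notin Z$, then $u(c)$ is represented by an element $g\in K$ such that the $K$-translates of its axis cover $R_K$. Supposing that $g$ lies in a factor $A$, we contradict the choice of $R$.

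\smallskip
\textbf{Step 1: Unfolding $R$.} Consider pairs $(H,f)$, where $H$ is a Grushko splitting and $f\colon H\to R$ is an equivariant map that takes edges to edges, is injective on the axis of $g$, and is not injective.

Such a pair exists. Write $G=A*C$ with each peripheral subgroup conjugate into $A$ or $C$. Blow up the Bass--Serre tree of this product using $R_A$ and $R_C$, attaching its edge at vertices that are distinct in $R$. After subdividing that edge, the inclusions of $R_A$ and $R_C$ extend to a map $f\colon H\to R$ taking edges to edges. This map is onto by minimality of $R$. It is not an isomorphism, because the axis of $g$ misses an edge orbit of $H$ and misses none of $R$.

Choose a pair with $\vol(H)$ least. The map $f$ identifies two distinct edges $[x,y_1]$ and $[x,y_2]$, which lie in different orbits. Let $q\colon H\to H'$ be the equivariant fold of these edges, so that $f=f'q$. The minimal subtree of $H'$ is a Grushko splitting of smaller volume, and $f'$ is injective on the axis of $g$. So $f'$ maps that subtree isomorphically to $R$, and we regard $R$ as a subtree of $H'$.

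\smallskip
\textbf{Step 2: The fibers of the fold.} The vertices $y_1,y_2$ lie in different orbits. Indeed, if $y_2=hy_1$ then $h$ fixes $f(y_1)$, so $h$ is peripheral and hence elliptic in $H$. It then fixes the midpoint $x$ of $[y_1,y_2]$, and so it fixes an edge of $R$, which is impossible.

Distinct maximal peripheral subgroups fix distinct vertices of $R$, so we may assume that $\Stab(y_1)$ is trivial. The nontrivial vertex fibers of $q$ are then the translates of $\{y_2\}\cup\Stab(y_2)y_1$. Thus $q$ has an equivariant section $\sigma$ on vertices such that every point of $q^{-1}(z)$ is within distance two of $\sigma(z)$.

\smallskip
\textbf{Step 3: Counting edges.} Each natural edge $[z,z']$ of $R_K$ lies on a translate of the axis of $g$. It is therefore the $q$-image of a path of the same length, and
\[
d_H(\sigma z,\sigma z')\le d_R(z,z')+4 .
\]
The union of the segments $[\sigma z,\sigma z']$ is a $K$-invariant subtree of $H$. It follows that $\vol(Hu)\le\vol(Ru)+4d$.

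Let $e=[x,y_1]$ if $x\notin Gy_1$, and let $e=[x,y_2]$ otherwise. The endpoints of $e$ lie in different orbits, and one of them has trivial stabilizer. Collapsing the orbit of $e$ therefore gives a Grushko splitting $H''$. But
\[
\vol(H''u)\le\vol(Hu)-\delta(u)<\vol(Ru),
\]
contrary to the choice of $R$.
\end{proof}

\subsection{Driving down the nonfilling classes. The proof of Theorem \ref{T2}}

Take the word given by Proposition~\ref{PropDegree}, and let $s$ be its $(n+2)$nd power. Then $s$ has length at most $8n^3$ and degree at least $2^{n+2}>4d$. Let $Z$ be the set that Proposition~\ref{PropFill} associates to $s$.

We construct words $v_i$ and sets $Y_i\subset\N$ such that $v_i(c)$ fills for all $c\in\N\setminus Y_i$. Start with $v_0=1$ and $Y_0=\N$. If there is a class $c\in Y_i$, use Lemma~\ref{LemEscape} to choose $t$ of length less than $\Lambda(d)$ with $tv_i(c)\notin Z$. Put
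\[
v_{i+1}=s\,t\,v_i,\qquad Y_{i+1}=Y_i\cap(tv_i)^{-1}Z\subsetneq Y_i .
\]
The required property persists, because images of filling classes fill. By Lemma~\ref{LemChain}, $Y_r=\emptyset$ for some $1\le r\le\Lambda(d)$. The word $v=v_r$ makes every nonperipheral class fill. Its length is at most
\[
\Lambda(d)\bigl(\Lambda(d)+8n^3\bigr)\le 2(3n)^{4n-2}\le(3n)^{4n}.
\]
Any product in which $v$ occurs, and any positive power of that product, also makes every nonperipheral class fill. So it maps no factor into a factor. \qed

\subsection{The absolute case. The proof of Theorem \ref{T3}}

In this subsection $\F=\emptyset$, and $S$ is irreducible with a nonsurjective element. Fix a Cayley tree $R$, and let $\Gamma(u)$ be the marked graph $Ru/G$. The length of a class $c$ in $\Gamma(u)$ equals the length of $u(c)$ in $R$.

\begin{lemma}\label{LemGirth}
The graphs $\Gamma(u)$, $u\in S$, have unbounded girth.
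\end{lemma}

\begin{proof}
Let $P(u)$ be the smallest flat containing $\bigcap_{t\in S}ut(\N)$. Since preimages of flats are flats, $P$ satisfies \eqref{EqMonotone}. Suppose that all girths are at most $N$. Choose $u$ so that the finite nonempty set of classes of length at most $N$ in $u(\N)$ is as small as possible. These classes lie in every $ut(\N)$, so $P(u)\ne\emptyset$. By Lemma~\ref{LemDriveUp}, with $S$ itself as generating set, $P$ takes the value $\N$. We show that, on the contrary, every $P(u)$ is proper.

Take $s\in S$ of degree at least two, and put $w=us$ and $\Gamma_k=\Gamma(w^k)$. It suffices to place $\bigcap_kw^k(\N)$ in a proper flat. Each $\Gamma_k$ has at most $d$ natural edges, and the volumes of these graphs tend to infinity. Choose a constant $M$ and a subsequence along which the shortest natural edge longer than $M$ has length tending to infinity. Fix $j$ and a natural edge $e$ of $\Gamma_j$ longer than $M$.

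For $k>j$, the immersion $\Gamma_k\to\Gamma_j$ representing $w^{k-j}$ takes vertices of valence at least three to such vertices. So any natural edge whose image meets the interior of $e$ is longer than $M$. Suppose that $c=w^{k-j}(c_k)$ for every $k>j$. The length of $c_k$ in $\Gamma_k$ equals that of $c$ in $\Gamma_j$. For large $k$ in the subsequence, $c_k$ therefore crosses no natural edge longer than $M$. Hence $c$ does not cross $e$. The classes that do not cross $e$ form a proper flat.
\end{proof}

The rest of the proof uses a device from the theory of synchronizing automata, namely pairs of states that no word can merge.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that there is an invariant family. By Lemma~\ref{LemChain} there is a minimal nonempty invariant finite union $Y$ of proper flats. We show that $Y$ lies in one proper flat. The smallest flat containing $Y$ is invariant, so this will contradict irreducibility.

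Write $Y=|A_1|\cup\dots\cup|A_m|$, with no $A_i$ conjugate into another. For each $s\in S$, use Lemma~\ref{LemDictionary} to choose a self-map $\pi_s$ of $\{1,\dots,m\}$ such that $s(A_i)$ is conjugate into $A_{\pi_s(i)}$. Composition defines $\pi_w$ for each word $w$ in the alphabet $S$. Call distinct indices \emph{apart} if no $\pi_w$ identifies them.

The union of the flats $|A_i|\cap|A_j|$, over all pairs that are apart, is invariant. It omits the class of $g_{A_1}$, so it is empty by minimality of $Y$. For such a pair, the fiber product of the finite core graphs of $A_i$ and $A_j$ over $R/G$ is thus a forest. Hence there is $N$ such that translates of $R_{A_i}$ and $R_{A_j}$ never share a segment of length $N$ when $i,j$ are apart.

Choose a word $w$ for which $\pi_w$ has smallest image, and choose $u\in S$ with $\Gamma(u)$ of girth greater than $dN$. Put $v=uw$. Then $\Gamma(v)$ has girth greater than $dN$, and distinct values of $\pi_v$ are apart. Give the classes in $|A_i|$ the color $\pi_v(i)$.

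If only one color $j$ occurs, then $Y\subset v^{-1}|A_j|$, as desired. Suppose that several occur. The natural edges of $\Gamma(v)$ shorter than $N$ form a forest, which we collapse. Each remaining natural edge is crossed by circuits of at most one color, by the choice of $N$. The collapsed graph is therefore a union of two nontrivial subgraphs with no common edge, and each circuit of $Y$ lies in one of them. At a common vertex, insert an edge separating the directions of one subgraph from those of the other. No circuit of $Y$ crosses the new edge, so $Y$ lies in a proper flat.
\end{proof}

\section{Relative equivalences. The proof of Theorem \ref{T1}}\label{SecEquiv}

If $S$ has an invariant family, then each element has a power mapping some member into a conjugate of itself. For the converse, assume that $S$ has no invariant family. By Theorem~\ref{T2}, we may assume throughout this section that every element of $S$ is a relative equivalence. Note that $S$ is countable.

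\subsection{Making the semigroup invertible}

Form the multiple HNN extension
\[
E=\langle\, G,\ \tau_s\ (s\in S)\mid \tau_sg\tau_s^{-1}=s(g)\ \text{ for } g\in G\,\rangle .
\]
Let $\Pi\le E$ be the free group on the $\tau_s$, let $X$ be its Cayley tree, and let $\wh G$ be the kernel of the retraction $E\to\Pi$. Then $\wh G$ is the fundamental group of a tree of groups over $X$. The vertex $x$ has group $xGx^{-1}$. The edge $[x,x\tau_s]$ has group $x\,s(G)\,x^{-1}$, which equals one adjacent vertex group and is enlarged by the other. For a subtree $Y\subset X$, let $G_Y$ be generated by the vertex groups of $Y$.

By repeated use of (E2), each $G_Y$ is a free product, and $G_{Y'}$ enlarges $G_Y$ when $Y\subset Y'$. The peripheral structure has the following intrinsic description. Take the maximal peripheral subgroups of all conjugates of the vertex groups, with the equivalence relation generated by inclusion. The equivalence classes generate the maximal peripheral subgroups. So the structure is independent of the order of amalgamation, and conjugation by $E$ preserves it on $\wh G=G_X$.

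Let $W\subset\Pi$ be the semigroup of nonempty positive words. Each $w\in W$ acts on $\wh G$ by an automorphism extending an element $u\in S$. Suppose that a power of $u$ maps a factor $A$ into a conjugate of itself. By (E1) there is a smallest factor of $\wh G$ containing $A$. The same power of $w$ maps it into a conjugate of itself, and hence onto that conjugate, by Kurosh rank. \emph{It therefore suffices to find $w\in W$ that is fully irreducible on $\wh G$.}

\begin{lemma}\label{LemDescent}
Every conjugacy class of factors of $\wh G$ has infinite $\Pi$-orbit.
\end{lemma}

\begin{proof}
Suppose that the factor $C$ has finite orbit. Chains of factors have bounded length. So there is a finite subtree $Y$ such that $C\cap G_Y$ is nonperipheral and $C$ is the smallest factor containing it. Choose $x\in\Pi$ fixing $[C]$, with $xY$ disjoint from $Y$. An edge of $X$ separating these subtrees gives
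\[
\wh G=G'*_{G^0}G'',\qquad G_Y\le G',\quad G_{xY}\le G'' .
\]
Here $G^0$ is a $\Pi$-conjugate of $G$, and $G'$ and $G''$ both enlarge it.

We claim that some nonperipheral element of $G^0$ is conjugate into $C$. By (E3), $C'=C\cap G'$ is a factor of $G'$. Choose a splitting $T$ of $G'$ whose nonperipheral elliptic elements are exactly those conjugate into $C'$. The group $C'$ is elliptic in $\wh T=T^{\wh G}$, and so is $C$, by the choice of $Y$.

If the claim fails, then $R=T_{G^0}$ is a Grushko splitting of $G^0$. The inclusion $R\subset\wh T$ extends to a $G''$-equivariant map $R^{G''}\to\wh T$, because a peripheral group and its enlargement fix the same vertex. This map is injective on edges. Indeed, if $g_1e_1=g_2e_2$ in $\wh T$, with $g_i\in G''$ and $e_i\subset R$, then $g_2^{-1}g_1\in G'\cap G''=G^0$ by (E1). So the map is an embedding, and no nonperipheral element of $G''$ is elliptic in $\wh T$. But $x(C\cap G_Y)x^{-1}$ is a nonperipheral subgroup of $G''$ that is conjugate in $\wh G$ into $C$. This contradiction proves the claim.

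Consider the classes in $\N$ that are conjugate in $\wh G$ into some member of the orbit of $[C]$. By the claim they form a nonempty set, and this set is $S$-invariant. By (E3) it is a finite union of proper flats. So $S$ has an invariant family, contrary to hypothesis.
\end{proof}

\subsection{Finding a fully irreducible positive word}

The multi-edge hypothesis says that the countable free product $\wh G$ is nonsporadic in the sense of \cite{GH22}. Let $\mathcal O$ be its outer space and $\mathbb P\overline{\mathcal O}$ the compact projectivized closure. A tree in $\overline{\mathcal O}\setminus\mathcal O$ is \emph{arational} if every factor acts on its minimal subtree simplicially, with only peripheral elliptic elements. Two arational trees are \emph{equivalent} if there is an equivariant alignment-preserving bijection between them. We use the following results. The first three are natural under automorphisms that permute the peripheral classes.
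\begin{enumerate}
\item[(a)] There is a measurable equivariant assignment of a finite nonempty set of conjugacy classes of factors to each nonarational tree in $\mathbb P\overline{\mathcal O}$ \cite{GH22}.
\item[(b)] The free factor graph $\mathrm{FF}$ is hyperbolic, and its loxodromic isometries are fully irreducible. Its boundary is the space of equivalence classes of arational trees. If a sequence in $\mathcal O$ converges to an arational tree, then its image in $\mathrm{FF}$ converges to the class of that tree \cite[Theorems~3 and~5]{GH22}.
\item[(c)] An arational tree has dense orbits and trivial arc stabilizers. Its branch points are dense in every arc, and there are finitely many orbits of directions at branch points. The projective classes of trees equivalent to it form a finite-dimensional simplex, whose vertices are permuted by the stabilizer of the equivalence class \cite{H17,GH19,GH22}.
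\item[(d)] Any set of injective endomorphisms of $F_n$ has a finite subset with the same common fixed subgroup \cite{MV}; see \cite{IT} for the reduction to automorphisms.
\end{enumerate}

\smallskip
\textbf{An arational limit.} Fix a Grushko splitting $R$ of $\wh G$ with unit edge lengths, and a probability measure with support $\{\tau_s:s\in S\}$. The closure of $W\cdot R$ in $\mathbb P\overline{\mathcal O}$ is compact and $W$-invariant, so it carries a stationary probability measure.

Suppose that the nonarational trees have positive mass. Then (a) gives a nonzero finite stationary measure on the countable set of finite sets of classes of factors. By stationarity, its finitely many atoms of largest mass are permuted by each $\tau_s$. This contradicts Lemma~\ref{LemDescent}.

So there are $w_k\in W$ and scalars $c_k>0$ such that $c_k(w_k\cdot R)$ converges to an arational tree $T_\infty$. This tree has hyperbolic elements of arbitrarily small translation length, so $c_k\to0$. Let $\xi\in\partial\mathrm{FF}$ be its class. For a base point $o\in\mathrm{FF}$ we have $w_ko\to\xi$.

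\smallskip
\textbf{Case 1: Some generator $\tau$ moves $\xi$.} After passing to a subsequence, the points $w_k^{-1}o$ have bounded Gromov product with one of $\xi$ and $\tau\xi$. Put $v_k=w_k$ or $v_k=\tau w_k$ accordingly. The points $v_k^{-1}o$ stay within bounded distance of $w_k^{-1}o$. Hence $(v_ko\mid v_k^{-1}o)_o$ is bounded, while $d(o,v_ko)\to\infty$. For large $k$ the element $v_k\in W$ is therefore loxodromic, and so it is fully irreducible.

\smallskip
\textbf{Case 2: $\Pi$ fixes $\xi$.} By (c), some finite index subgroup $\Pi_0$ fixes the projective class of a tree $T$ equivalent to $T_\infty$. The preimage of $\Pi_0$ in $E$ acts on $T$ by homotheties, extending the action of $\wh G$. Shrinking $\Pi_0$, we may assume that it fixes each $\wh G$-orbit of directions at branch points. Put $W_0=W\cap\Pi_0$. This set generates $\Pi_0$, because the directed Schreier graph has finitely many vertices and is strongly connected.

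If some $w\in W_0$ has homothety ratio different from $1$, then it is fully irreducible. Indeed, the elements of a factor have a least positive translation length in $T$, and a power of $w$ fixing the class of that factor would preserve this length. It remains to rule out the possibility that $W_0$ acts by isometries, so suppose that it does.

Fix a direction $\eta$ at a branch point of $T$. For each $w\in W_0$ choose $\gamma_w\in\wh Gw$ fixing $\eta$. We first show:
\begin{itemize}
\item[$(*)$] Any finitely many of the $\gamma_w$ commute with a common element of $\wh G$ that is hyperbolic in $T$.
\end{itemize}
These isometries fix a common initial arc $I$ of $\eta$ pointwise. By (c), there are two distinct branch points in the interior of $I$ whose forward directions along $I$ differ by some $g\in\wh G$. Then $g$ is hyperbolic and maps a nondegenerate subarc $J\subset I$ into $I$. The elements $g$ and $\gamma_wg\gamma_w^{-1}$ agree on $J$. They are equal because arc stabilizers are trivial, which proves $(*)$.

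Next we move these commuting elements into $G$. Fix $w_0\in W_0$. The element $\gamma_{w_0}$ has nontrivial image in $\Pi$, so it is hyperbolic in the Bass--Serre tree of $E$. Any $g\in\wh G$ commuting with it fixes its axis pointwise. Otherwise some $g^a\gamma_{w_0}^b$ with $b\ne0$ would be elliptic, although its image in $\Pi$ is nontrivial.

The projection of this axis to $X$ contains the axis of the positive word $w_0$, and hence contains the identity vertex. So the centralizer of $\gamma_{w_0}$ in $\wh G$ lies in a $\wh G$-conjugate of $G$. After translating $\eta$ and conjugating all the $\gamma_w$, we may assume that it lies in $G$.

Now write $\gamma_w=hw$ with $h\in\wh G$. By $(*)$, applied to $\gamma_w$ and $\gamma_{w_0}$, there is a nonperipheral $g\in G$ commuting with $\gamma_w$. Thus $h$ conjugates $wgw^{-1}\in G$ to $g$. Applying (E1) to the axes of these two elements in a Grushko splitting of $G$ gives $h\in G$. Conjugation by each $\gamma_w$ therefore restricts to an injective endomorphism of $G$.

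By (d) and $(*)$, some $g\in G$ that is hyperbolic in $T$ commutes with every $\gamma_w$. Its conjugacy class in $\wh G$ is fixed by $\Pi_0$, so it has finite $\Pi$-orbit. Its translation lengths in the trees $w_k\cdot R$ are therefore bounded. Since $c_k\to0$, the element $g$ is elliptic in $T_\infty$, and hence in the equivalent tree $T$. This contradiction completes the proof of Theorem~\ref{T1}. \qed

\section{Singular endomorphisms}\label{SecExamples}

Let $\F=\emptyset$. An endomorphism that is not injective kills a primitive element, by Nielsen reduction. One whose image lies in a factor maps that factor into itself. So every fully irreducible endomorphism is nonsingular, as asserted after Theorem~\ref{T1}. Each of the following two-generator semigroups has neither an invariant family nor a fully irreducible element.

\smallskip
\textbf{Injective endomorphisms whose images need not fill.} In $F_3=\langle a,b,c\rangle$ put $A=\langle a,b\rangle$. Let $\phi$ send $b$ to $bc$ and fix $a$ and $c$, and let $s$ embed $F_3$ in $[A,A]$. Every product of $\phi$ and $s$ either is a power of $\phi$, which fixes $a$, or has image in some $\phi^k(A)$. So none is fully irreducible.

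For $g\ne1$, the smallest free factor containing $\phi^ks(g)$ is $\phi^k(A)=\langle a,bc^k\rangle$. These factors are maximal, and homology shows that they are pairwise nonconjugate. So there is no invariant family.

\smallskip
\textbf{Noninjective endomorphisms whose images fill.} In $F_2=\langle a,b\rangle$ put $z=a^2b^2$, which fills. Define
\[
s_1\colon a\mapsto z,\ b\mapsto1,\qquad s_2\colon a\mapsto1,\ b\mapsto z .
\]
Every product of $s_1$ and $s_2$ has as its image a nontrivial subgroup of $\langle z\rangle$. It is not injective, so it is not fully irreducible. Each primitive element is sent by $s_1$ or $s_2$ to a nonzero power of $z$, so again there is no invariant family.

\begin{thebibliography}{HM20}

\bibitem[BFH]{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{The Tits alternative for $\mathrm{Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. \textbf{151} (2000).

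\bibitem[BJO]{BJO} V. Blondel, R. Jungers and A. Olshevsky, \emph{On primitivity of sets of matrices}, Automatica \textbf{61} (2015).

\bibitem[EMO]{EMO} A. Eskin, S. Mozes and H. Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005).

\bibitem[GH19]{GH19} V. Guirardel and C. Horbez, \emph{Algebraic laminations for free products and arational trees}, Math. Ann. \textbf{375} (2019).

\bibitem[GH22]{GH22} V. Guirardel and C. Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. \textbf{26} (2022); arXiv:1901.05046.

\bibitem[HM]{HM} M. Handel and L. Mosher, \emph{Subgroup decomposition in $\mathrm{Out}(F_n)$, Part IV: Relatively irreducible subgroups}, arXiv:1306.4711.

\bibitem[HM20]{HM20} M. Handel and L. Mosher, \emph{Subgroup decomposition in $\mathrm{Out}(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020).

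\bibitem[H16]{H16} C. Horbez, \emph{A short proof of Handel and Mosher's alternative for subgroups of $\mathrm{Out}(F_N)$}, Groups Geom. Dyn. \textbf{10} (2016); arXiv:1404.4626.

\bibitem[H17]{H17} C. Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. \textbf{221} (2017).

\bibitem[IT]{IT} W. Imrich and E. C. Turner, \emph{Endomorphisms of free groups and their fixed points}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989).

\bibitem[MV]{MV} A. Martino and E. Ventura, \emph{On automorphism-fixed subgroups of a free group}, J. Algebra \textbf{230} (2000).

\bibitem[Mut]{Mut} J. P. Mutanguha, \emph{Irreducible nonsurjective endomorphisms of $F_n$ are hyperbolic}, Bull. Lond. Math. Soc. \textbf{52} (2020).

\bibitem[PV]{PV} V. Yu. Protasov and A. S. Voynov, \emph{Sets of nonnegative matrices without positive products}, Linear Algebra Appl. \textbf{437} (2012).

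\bibitem[Rey]{Rey} P. Reynolds, \emph{Dynamics of irreducible endomorphisms of $F_n$}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2011.

\bibitem[Sta]{Sta} J. R. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric group theory down under, de Gruyter, 1999.

\end{thebibliography}

\end{document}
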